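\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\TF}{\mathrm{TF}}

\title{Cobordism and Hirzebruch's Problem for Rational Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirzebruch asked which linear combinations of Chern numbers of smooth projective varieties are determined by the underlying manifold. Kotschick's solution rests on varieties fibred over irrational surfaces, so it leaves the question open for rational varieties. We prove that in dimensions $n\geq 9$ and $n\leq 4$ the oriented diffeomorphism invariants of rational varieties are spanned by the Euler number, the Todd genus and the Pontryagin numbers. We also solve the problem for toric Fano manifolds in every dimension. There the oriented invariants are spanned by the numbers $\chi(\Omega^p)$ and the Pontryagin numbers, and the unoriented invariants by the $\chi(\Omega^p)$ alone. The proof gives generators of the cobordism ring which are differences of diffeomorphic toric Fano manifolds. The classes these do not account for are realized by diffeomorphic rational varieties with different Hodge numbers.
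\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Let $X$ be a smooth complex projective variety of dimension $n$. By a \emph{characteristic number} we mean a rational linear combination of the Chern numbers of $X$. Examples are the Euler number $c_n$, the Pontryagin numbers, and the numbers
\[
\chi^p(X)=\chi(X,\Omega^p_X),
\]
among which $\chi^0$ is the Todd genus. In \cite{H} Hirzebruch asked which characteristic numbers depend only on the underlying manifold. For the class of all projective varieties the answer is the following.

\begin{theo}[Kotschick \cite{K}]\label{kot}
A characteristic number is invariant under orientation-preserving diffeomorphisms of smooth projective varieties if and only if it is a combination of the Euler number and the Pontryagin numbers.
\end{theo}

The proof of Theorem \ref{kot} uses projective bundles over irrational surfaces which are homeomorphic by an orientation-reversing map. Such examples give no information about rational varieties. In fact the statement fails for rational varieties, since they all have Todd genus one. The question is then whether rationality forces any further invariants.

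Several examples bear on this question. Borel--Hirzebruch \cite{BH} found two homogeneous complex structures on a flag manifold of dimension five with different values of $c_1^5$, and Kotschick--Terzi\'c \cite{KT} extended this to higher dimensions. Higashitani--Kurimoto--Masuda \cite{HKM} studied diffeomorphisms between toric Fano manifolds of dimensions three and four. In all these examples the Hodge numbers are determined by the Betti numbers, so they cannot decide whether the $\chi^p$ are invariants. Our main result is the following.

\begin{theo}\label{main}
Let $n\geq 9$ or $n\leq 4$. A characteristic number is invariant under orientation-preserving diffeomorphisms of smooth projective rational $n$-folds if and only if it is a combination of the Euler number, the Todd genus and the Pontryagin numbers.
\end{theo}

The same answer follows for unirational and for rationally connected varieties, as these also have Todd genus one. For toric Fano manifolds we have an answer in every dimension.

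\begin{theo}\label{fano}
Consider a characteristic number in any dimension $n\geq1$.
\begin{enumerate}
\item It is invariant under orientation-preserving diffeomorphisms of toric Fano $n$-folds if and only if it is a combination of the $\chi^p$ and the Pontryagin numbers.
\item It is invariant under all diffeomorphisms of toric Fano $n$-folds if and only if it is a combination of the $\chi^p$.
\end{enumerate}
\end{theo}

We do not settle the problem for rational varieties of dimension $5\leq n\leq 8$. There our upper and lower bounds for the space of invariants differ by at most two dimensions. For arbitrary Fano manifolds Theorem \ref{fano} gives an upper bound, and we do not decide which combinations of the $\chi^p$ are invariant.

As in \cite{K}, we work in the rational cobordism ring and compute the ideal spanned by differences of diffeomorphic varieties. In Section 3 we find a ring generator in each dimension $n\geq3$ which is a difference of diffeomorphic toric Fano manifolds. This proves Theorem \ref{fano}, and it reduces Theorem \ref{main} to varying the $\chi^p$.

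To vary the $\chi^p$, we blow up rational varieties along two diffeomorphic threefolds $Y$ and $Y'$ with different Todd genera. The difficulty is that a blow-up remembers the complex normal bundle of its center, while $T_Y$ and $T_{Y'}$ have different Chern classes. We write the difference $T_Y-T_{Y'}$ as $V-V^\vee$, for a sum of line bundles $V$ on projective space. We then embed $Y$ in $\PP(\OO\oplus V)$ and $Y'$ in the diffeomorphic variety $\PP(\OO\oplus V^\vee)$. The two differences cancel in the normal bundles, and the blow-ups are diffeomorphic.

Throughout, varieties are smooth, connected and projective over $\CC$, and $\PP(E)$ is the bundle of lines in $E$.

\section{The cobordism ring $\Omega_*$}

\subsection{Cobordism and genera}
Let $\Omega_*$ be the complex cobordism ring tensored with $\QQ$, graded by complex dimension. The dual of $\Omega_n$ is the space of characteristic numbers. For a complex vector bundle $E$, let $s_k(E)$ be the $k$-th power sum of its Chern roots, and put $s_n(X)=\int_X s_n(T_X)$. We use the following classical results, for which see \cite{S}.

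\begin{theo}[Milnor, Novikov, Thom]\label{mnt}
Suppose that $x_n\in\Omega_n$ satisfies $s_n(x_n)\neq0$ for each $n\geq1$. Then $\Omega_*=\QQ[x_1,x_2,\dots]$. The forgetful map $\rho:\Omega_*\to\Omega^{SO}_*\otimes\QQ$ kills the $x_{2k+1}$ and takes the $x_{2k}$ to polynomial generators. The characteristic numbers which vanish on $\ker\rho$ are the combinations of Pontryagin numbers.
\end{theo}

For instance, one can take $x_n=[\PP^n]$. We collect the numbers $\chi^p$ into the multiplicative invariant
\[
\chi_t(X)=\sum_p(-t)^p\chi^p(X).
\]
Its values at $t=0,1,-1$ are the Todd genus, the Euler number and the signature. By Serre duality, $\chi_t$ maps $\Omega_n$ to
\[
P_n=\{f\in\QQ[t]:\ t^nf(1/t)=f(t)\}.
\]
This space has dimension $\lfloor n/2\rfloor+1$ for $n\geq0$, and is zero for $n<0$. We write $\ker\chi_t$ for the homogeneous ideal obtained by taking the kernel in each degree.

Put $[k]=1+t+\dots+t^{k-1}$. For a bundle $E$ of rank $k$ on $B$, and a subvariety $Z\subset M$ of codimension $c$, we have
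\begin{equation}\label{blow}
\chi_t(\PP(E))=[k]\,\chi_t(B),\qquad
\chi_t(\Bl_ZM)=\chi_t(M)+t\,[c-1]\,\chi_t(Z).
\end{equation}

\subsection{Differences of diffeomorphic varieties}
Let $\mathcal C$ be either the class $\Rat$ of rational varieties or its subclass $\TF$ of toric Fano manifolds.

\begin{defn}
Let $\mathcal D_*(\mathcal C)\subset\Omega_*$ be the span of the classes $[X]-[X']$ with $X,X'\in\mathcal C$ diffeomorphic. Let $\mathcal D^+_*(\mathcal C)$ be the span of those for which there is an orientation-preserving diffeomorphism.
\end{defn}

Both are homogeneous ideals, because $\mathcal C$ is closed under products with projective spaces. A characteristic number is an oriented diffeomorphism invariant on $\mathcal C$ exactly when it vanishes on $\mathcal D^+_n(\mathcal C)$, and similarly in the unoriented case. Thus our task is to compute these ideals.

\section{Toric Fano generators for $\Omega_*$}

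Fix $n\geq3$. We choose a toric Fano manifold $F$, a ray generator $u$ of its fan, and an odd integer $q\geq1$ as follows.
\begin{enumerate}
\item If $n$ is odd, then $F=\PP^1$, $u=1$ and $q=n-2$.
\item If $n$ is even, then $F$ is the del Pezzo surface of degree six, with rays $\pm(1,0)$, $\pm(1,1)$, $\pm(0,1)$. We take $u=(1,0)$ and $q=n-3$.
\end{enumerate}
In both cases $-u$ is also a ray generator. The one-parameter subgroup $u$ defines an action of $\CC^*$ on $F$. Let
\[
X_n^\pm\longrightarrow B=\PP^1\times\PP^q
\]
be the bundle with fibre $F$ associated to the line bundle $L_\pm=\OO(\pm1,1)$. It has dimension $n$, and we set $\gamma_n=[X_n^+]-[X_n^-]$.

\begin{prop}\label{pairs}
The varieties $X_n^+$ and $X_n^-$ are diffeomorphic toric Fano manifolds. We have $\gamma_n\in\mathcal D^+_*(\TF)$ for $n$ odd, and $[\PP^1]\gamma_n\in\mathcal D^+_*(\TF)$ for $n$ even.
\end{prop}

\begin{proof}
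The rays of the fan of $X_n^\pm$ are those of $F$, together with lifts $a_0,a_1$ and $b_0,\dots,b_q$ of the rays of $\PP^1$ and $\PP^q$. Its primitive collections are those of $F$, together with $\{a_0,a_1\}$ and $\{b_0,\dots,b_q\}$. Each of the sums $a_0+a_1$ and $b_0+\dots+b_q$ is one of the ray generators $\pm u$. So the two new primitive relations have degrees $1$ and $q$. A smooth projective toric variety is Fano if all its primitive relations have positive degree \cite{B}, and hence $X_n^\pm$ is Fano.

Complex conjugation on the factor $\PP^1$ is an orientation-reversing diffeomorphism of $B$ which takes $c_1(L_+)$ to $c_1(L_-)$. It therefore lifts to an isomorphism of the corresponding principal circle bundles. This gives an orientation-reversing diffeomorphism between $X_n^+$ and $X_n^-$.

For $n$ odd we compose it with complex conjugation on the toric variety $X_n^-$, which also reverses orientation. For $n$ even we take its product with complex conjugation on $\PP^1$.
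\end{proof}

\begin{prop}\label{milnor}
We have $s_n(\gamma_n)\neq0$ for all $n\geq3$.
\end{prop}

\begin{proof}
Since $n>\dim B$, only the vertical tangent bundle contributes to $s_n(X_n^\pm)$. Let $z$ be the equivariant parameter of $\CC^*$, and define $\kappa$ by the equivariant integral
\[
\int_F s_n(T_F)=\kappa z^{q+1}.
\]
Integrating first along the fibres, we get
\[
s_n(X_n^\pm)=\kappa\int_Bc_1(L_\pm)^{q+1}=\pm(q+1)\kappa.
\]
So it suffices to show that $\kappa\neq0$, which we do by localization.

For $n$ odd, the two fixed points of $\PP^1$ contribute $z^{n-1}$ and $(-z)^{n-1}$. Hence $\kappa=2$.

For $n$ even, the fixed locus consists of two points and two curves. Each point has tangent weights $z,-z$ and contributes $-2z^{n-2}$. The curves are the $(-1)$-curves $C_\pm$ given by the rays $\pm u$. If $\nu$ is the ordinary first Chern class of the normal bundle, each curve contributes
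\[
\int_{C_\pm}(\pm z+\nu)^{n-1}=-(n-1)z^{n-2}.
\]
Hence $\kappa=-2(n+1)$.
\end{proof}

\begin{eg}
For $n=3$ we obtain the Fano threefolds $\PP(\OO\oplus\OO(\pm1,1))$ over $\PP^1\times\PP^1$. They have the same $c_1c_2$ and $c_3$, while $c_1^3$ equals $52$ and $44$. This agrees with the value $s_3(\gamma_3)=8$ found above.
\end{eg}

Let $\mathcal J_*=\ker\chi_t\cap\ker\rho$. The annihilator of $\mathcal J_n$ is spanned by the $\chi^p$ and the Pontryagin numbers. This ideal appears, with different generators, in the work of Schreieder--Tasin \cite{ST}. Passing to annihilators, Theorem \ref{fano} is equivalent to the following statement.

\begin{theo}\label{ideals}
We have $\mathcal D_*(\TF)=\ker\chi_t$ and $\mathcal D^+_*(\TF)=\mathcal J_*$.
\end{theo}

\begin{proof}
For a toric variety $\chi_t=\sum_p b_{2p}t^p$, which depends only on the underlying manifold. Hence $\mathcal D_*(\TF)\subset\ker\chi_t$ and $\mathcal D^+_*(\TF)\subset\mathcal J_*$. In particular $\chi_t(\gamma_n)=0$.

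By Proposition \ref{milnor} and Theorem \ref{mnt},
\[
\Omega_*=\QQ\big[[\PP^1],[\PP^2],\gamma_3,\gamma_4,\dots\big],\qquad
\ker\rho=\big([\PP^1],\gamma_3,\gamma_5,\dots\big).
\]
We have $\chi_t(\PP^1)=1+t$ and $\chi_t([\PP^1]^2-[\PP^2])=t$. The polynomials $t^j(1+t)^{n-2j}$ are linearly independent, so $\chi_t$ is injective on each graded piece of the subring generated by $[\PP^1]$ and $[\PP^2]$. Therefore
\[
\ker\chi_t=(\gamma_3,\gamma_4,\gamma_5,\dots).
\]
Intersecting the two monomial ideals gives
\[
\mathcal J_*=\big(\gamma_{2k+1},\ [\PP^1]\gamma_{2k+2}\ :\ k\geq1\big).
\]
The reverse inclusions now follow from Proposition \ref{pairs}.
\end{proof}

\section{Diffeomorphisms of blow-ups}

We record two topological facts which will let us compare blow-ups. Both follow from standard arguments, which we include.

\begin{prop}\label{cx}
Let $Y$ be a closed simply connected manifold of real dimension six, and let $N,N'$ be complex vector bundles on $Y$ of rank $c\geq4$ with the same Chern classes. Then every orientation-preserving real isomorphism $N\to N'$ is homotopic, through real isomorphisms, to a complex linear one.
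\end{prop}

\begin{proof}
The isomorphism gives two complex structures $J,J'$ on the same oriented real bundle. These are sections of a bundle with fibre
\[
\Gamma=GL^+(2c,\mathbb R)/GL(c,\CC)\simeq SO(2c)/U(c).
\]
It suffices to show that they are homotopic, since a homotopy lifts to a path of real automorphisms starting at the identity.

For $c\geq4$ the groups $\pi_k(\Gamma)$ with $k\leq6$ are stable. By Bott periodicity they are $\ZZ$ for $k=2,6$ and zero otherwise. The successive obstructions to a homotopy are therefore classes
\[
o_{2i}\in H^{2i}(Y,\pi_{2i}(\Gamma)),\qquad i=1,3.
\]
Once the sections agree on the $(2i-1)$-skeleton, $c_i(J)-c_i(J')$ is the image of $o_{2i}$ under the coefficient map
\[
\pi_{2i}(\Gamma)\longrightarrow\pi_{2i}(BU(c))\xrightarrow{\ c_i\ }\ZZ.
\]
The first arrow is injective because $\pi_2(SO(2c))=\pi_6(SO(2c))=0$. The second is multiplication by $\pm(i-1)!$ on an infinite cyclic group. Since $H^2(Y,\ZZ)$ and $H^6(Y,\ZZ)$ are torsion free, both obstructions vanish.
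\end{proof}

\begin{prop}\label{bl}
Let $\phi:(M,Z)\to(M',Z')$ be an orientation-preserving diffeomorphism of pairs of varieties. Suppose that its normal derivative is homotopic, through real isomorphisms covering $\phi|_Z$, to a complex linear isomorphism $\alpha:N_Z\to N_{Z'}$. Then there is an orientation-preserving diffeomorphism $\Bl_ZM\to\Bl_{Z'}M'$ which restricts to $\PP(\alpha)$ on the exceptional divisor.
\end{prop}

\begin{proof}
Let $\widehat M$ be the real oriented blow-up of $M$ along $Z$. Its boundary is the bundle $S(N_Z)$ of real rays in $N_Z$. Polar coordinates show that $\widehat M$ is also the real oriented blow-up of $\Bl_ZM$ along the exceptional divisor. So $\Bl_ZM$ is obtained by gluing the disc bundle $S(N_Z)\times_{S^1}D^2$ to $\widehat M$, and the exceptional divisor is the zero section.

The map $\phi$ lifts to a diffeomorphism $\widehat M\to\widehat M'$, given on the boundary by the normal derivative. Applying the homotopy in a collar, we may assume that it is given on the boundary by $\alpha$. It is then $S^1$-equivariant on the boundary, and so extends over the disc bundles as required.
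\end{proof}

\section{Diffeomorphic rational varieties with different Hodge numbers}

The aim of this section is the following result.

\begin{theo}\label{examples}
Let $n\geq9$, $c=n-3$ and $1\leq j\leq c/2$. There are rational $n$-folds $X_j$ and $X_j'$, related by an orientation-preserving diffeomorphism, such that
\[
\chi_t(X_j)-\chi_t(X_j')=\delta\,t(1+t)(1-t)^2\big([c-1]+[j][c-j]\big).
\]
Here $\delta$ is a nonzero integer independent of $n$ and $j$.
\end{theo}

\subsection{The centers}
Diffeomorphic complete intersections with different Chern classes go back to Libgober--Wood \cite{LW1}. We use a known pair, see \cite{WYW}, and verify the properties that we need. Let $Y\subset\PP^9$ and $Y'\subset\PP^{10}$ be smooth complete intersection threefolds of multidegrees
\[
(70,16,16,14,7,6)\qquad\text{and}\qquad(56,49,8,6,5,4,4).
\]
Both have degree $d=10536960$. Write $h$ for the hyperplane class. A complete intersection of multidegree $(d_i)$ in $\PP^N$ has $s_k(T)=(N+1-\sum d_i^k)h^k$. Together with Newton's identities, this gives
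\begin{equation}\label{table}
\begin{array}{c|ccc|cc}
 & s_1/h & s_2/h^2 & s_3/h^3 & c_2/h^2 & c_3/h^3\\ \hline
Y & -119 & -5683 & -354485 & 9922 & -737160\\
Y' & -121 & -5683 & -294235 & 10162 & -737160
\end{array}
\end{equation}

\begin{prop}\label{centers}
There is an orientation-preserving diffeomorphism $\psi:Y\to Y'$ with $\psi^*h=h$. Moreover
\[
\chi_t(Y)-\chi_t(Y')=\delta\,(1+t)(1-t)^2,\qquad\delta\neq0.
\]
\end{prop}

\begin{proof}
By the theorem of Wall and Jupp \cite{W,J}, closed simply connected smooth oriented six-manifolds with torsion-free homology are classified by $b_3$, the cubic form on $H^2$, and the classes $w_2$ and $p_1$. The Lefschetz theorem shows that $Y$ and $Y'$ are such manifolds, with $H^2=\ZZ h$. Both have $\int h^3=d$, $w_2\equiv h\pmod 2$ and $p_1=-5683h^2$. Their Euler numbers agree by \eqref{table}, hence so do their third Betti numbers. This gives $\psi$. Since $\psi$ preserves orientation and $d>0$, we have $\psi^*h=h$.

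The difference $\chi_t(Y)-\chi_t(Y')$ lies in $P_3$ and vanishes at $t=1$, so it is a multiple of $(1+t)(1-t)^2$. Its constant term is the difference of the Todd genera,
\[
\delta=\frac{d}{24}\,(121\cdot10162-119\cdot9922)\neq0.\qedhere
\]
\end{proof}

\subsection{The ambient varieties}
Put $b=n-4\geq5$, and consider on $\PP^b$ the bundle
\[
V=\OO(59)\oplus\OO(129)\oplus\OO(-57)\oplus\OO(-130).
\]
The degrees are chosen so that
\[
59+129-57-130=1,\qquad 59^3+129^3-57^3-130^3=-30125.
\]
Comparing with \eqref{table}, we obtain the following equalities between multiples of $h^k$:
\begin{equation}\label{match}
s_k(V)-s_k(V^\vee)=s_k(T_Y)-s_k(T_{Y'}),\qquad k=1,2,3.
\end{equation}
Let
\[
M=\PP(\OO\oplus V),\qquad M'=\PP(\OO\oplus V^\vee).
\]
These are rational $n$-folds, and $\chi_t(M)=\chi_t(M')$ by \eqref{blow}. They contain the total spaces $\Tot(V)$ and $\Tot(V^\vee)$ as open subsets.

\begin{prop}\label{embed}
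There are holomorphic embeddings $i:Y\to\Tot(V)$ and $i':Y'\to\Tot(V^\vee)$ under which the hyperplane class of $\PP^b$ pulls back to $h$.
\end{prop}

\begin{proof}
Choose $b+1$ general sections of $\OO_Y(1)$. They define a morphism $f:Y\to\PP^b$. For a fixed subscheme $\xi\subset Y$ of length two, the condition that the restrictions of these sections to $\xi$ span at most a line has codimension $b$. The subschemes $\xi$ form a family of dimension six. So those which $f$ contracts to a point form a family of dimension at most $6-b\leq1$.

Let $\xi$ be contracted to $x$, and let $k\geq1$. The fibre of $\OO(k)$ at $x$ gives a line in the two-dimensional space $H^0(\xi,\OO_\xi(k))$. Since $\OO_Y(k)$ is very ample, it is one linear condition on a section of $\OO_Y(k)$ to restrict into this line. Hence a general section of $\OO_Y(59)\oplus\OO_Y(129)$ separates every contracted $\xi$. Viewed as a section of $f^*V$, it lifts $f$ to an embedding in $\Tot(V)$.

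For $Y'$ we argue in the same way with the summands $\OO(57)\oplus\OO(130)$ of $V^\vee$.
\end{proof}

Let $N$ and $N'$ be the normal bundles of $Y\subset M$ and $Y'\subset M'$. They have rank $c=n-3\geq6$.

\begin{prop}\label{pairdiff}
There is an orientation-preserving diffeomorphism $\phi:M\to M'$ with $\phi\circ i=i'\circ\psi$. Its normal derivative is homotopic to a complex linear isomorphism $N\to\psi^*N'$.
\end{prop}

\begin{proof}
A Hermitian metric on $V$ gives a conjugate linear isomorphism $\OO\oplus V\to\OO\oplus V^\vee$. This induces a diffeomorphism $\phi_0:M\to M'$ over $\PP^b$, which takes $\Tot(V)$ to $\Tot(V^\vee)$. It preserves orientation because the fibres have even complex dimension.

The maps $\phi_0\circ i$ and $i'\circ\psi$ take values in $\Tot(V^\vee)\simeq\PP^b$, and both pull the hyperplane class back to $h$. The map $\PP^b\to K(\ZZ,2)$ is $(2b+1)$-connected, so they are homotopic. By Whitney's theorem, homotopic embeddings of a closed six-manifold in a manifold of real dimension at least fourteen are isotopic. Composing $\phi_0$ with an ambient isotopy gives $\phi$.

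Both $\phi$ and $\psi$ preserve orientation, hence so does the normal derivative. In topological $K$-theory we have, omitting pullbacks,
\[
N=T_{\PP^b}+V-T_Y,\qquad N'=T_{\PP^b}+V^\vee-T_{Y'}.
\]
By \eqref{match}, the bundles $N$ and $\psi^*N'$ have the same $s_1,s_2,s_3$. The cohomology of $Y$ is torsion free, so they have the same Chern classes. Proposition \ref{cx} now applies.
\end{proof}

\begin{eg}
By Propositions \ref{pairdiff} and \ref{bl}, the rational varieties $\Bl_YM$ and $\Bl_{Y'}M'$ are diffeomorphic. Their Hodge numbers $h^{4,1}$ are the geometric genera of $Y$ and $Y'$, which differ by Proposition \ref{centers}.
\end{eg}

\subsection{A second blow-up}
The example varies $\chi_t$ in only one direction. To obtain the others we blow up again inside the exceptional divisor.

\begin{proof}[Proof of Theorem \ref{examples}]
Since $c\geq6$ and $j\leq c/2$, we have $c-j\geq3$. Choose $m$ such that $N(m)$ and $N'(m)$ are globally generated. Then $j$ general sections of either bundle are everywhere independent, because their degeneracy locus has expected codimension $c-j+1>3$. We obtain holomorphic subbundles
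\[
S=\OO_Y(-m)^{\oplus j}\subset N,\qquad S'=\OO_{Y'}(-m)^{\oplus j}\subset N'.
\]
Let $Z=\PP(S)\cong Y\times\PP^{j-1}$, which lies in the exceptional divisor $E=\PP(N)$ of $\Bl_YM$. Define $Z'\subset E'$ in the same way, and put
\[
X_j=\Bl_Z\Bl_YM,\qquad X_j'=\Bl_{Z'}\Bl_{Y'}M'.
\]
These varieties are rational. The center $Z$ has codimension $c-j+1$, so \eqref{blow} gives
\[
\chi_t(X_j)=\chi_t(M)+t\big([c-1]+[j][c-j]\big)\chi_t(Y),
\]
and similarly for $X_j'$. The stated formula follows from Proposition \ref{centers}.

It remains to construct the diffeomorphism. Let $\alpha:N\to\psi^*N'$ be the complex linear isomorphism of Proposition \ref{pairdiff}, and fix a smooth isomorphism $\psi^*\OO_{Y'}(1)\cong\OO_Y(1)$. Then $S$ and $\alpha^{-1}(\psi^*S')$ are given by two $j$-frames of $N(m)$. The Stiefel manifold of $j$-frames in $\CC^c$ is $2(c-j)$-connected, and $2(c-j)\geq6$. So the two frames are homotopic. After a homotopy of $\alpha$, we may assume that it takes $S$ to $\psi^*S'$.

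Proposition \ref{bl} now gives an orientation-preserving diffeomorphism
\[
\widetilde\phi:\Bl_YM\longrightarrow\Bl_{Y'}M'
\]
which equals $\PP(\alpha)$ on $E$, and hence takes $Z$ to $Z'$. Its normal derivative along $Z$ takes the sequence
\[
0\longrightarrow N_{Z/E}\longrightarrow N_{Z/\Bl_YM}\longrightarrow N_{E/\Bl_YM}|_Z\longrightarrow0
\]
to the corresponding sequence for $Z'$. It is complex linear on the first term, since $N_{Z/E}$ is the normal bundle along the fibres over $Y$.

The last term has real rank two. The map on it preserves orientation, because $\widetilde\phi$ and $\PP(\alpha)$ do. As $GL^+(2,\mathbb R)/GL(1,\CC)$ is contractible, this map is homotopic to a complex linear one. Choosing smooth complex splittings and scaling the off-diagonal block to zero, we see that the whole normal derivative is homotopic to a complex linear isomorphism. A second application of Proposition \ref{bl} gives the required diffeomorphism $X_j\to X_j'$.
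\end{proof}

\section{Proof of the classification for rational varieties}

Let $\mathcal K_n\subset\Omega_n$ be the common kernel of the Euler number, the Todd genus and the Pontryagin numbers. Theorem \ref{main} is equivalent to the following statement.

\begin{theo}\label{ratideal}
For $n\geq9$ and for $n\leq4$ we have $\mathcal D^+_n(\Rat)=\mathcal K_n$.
\end{theo}

\begin{proof}
Rational varieties have Todd genus one, and toric varieties are rational. By Theorem \ref{ideals} we therefore have, for every $n$,
\[
\mathcal J_n\subset\mathcal D^+_n(\Rat)\subset\mathcal K_n.
\]
The kernel of $\chi_t$ on $\mathcal K_n$ is $\mathcal J_n$. So it suffices to show that $\mathcal D^+_n(\Rat)$ and $\mathcal K_n$ have the same image under $\chi_t$.

Let $f\in\chi_t(\mathcal K_n)$. Then $f(0)=f(1)=0$, and $f(-1)=0$ by the signature theorem. Differentiating $t^nf(1/t)=f(t)$ at $t=1$ gives $2f'(1)=nf(1)=0$. Hence
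\begin{equation}\label{image}
\chi_t(\mathcal K_n)\subset t(1+t)(1-t)^2P_{n-5}.
\end{equation}
For $n\leq4$ the right hand side is zero, and we are done.

Let $n\geq9$ and $c=n-3$. By Theorem \ref{examples}, it is enough to show that the polynomials
\[
[c-1]+[j][c-j],\qquad 1\leq j\leq c/2,
\]
span $P_{n-5}=P_{c-2}$. The first of them is $2[c-1]$, so their span contains each $[j][c-j]$. The identity
\[
(1-t)^2[j][c-j]=1-t^j-t^{c-j}+t^c
\]
shows that these products are linearly independent for $1\leq j\leq c/2$. There are $\lfloor c/2\rfloor=\dim P_{c-2}$ of them, so they form a basis.
\end{proof}

\begin{rem}
For $5\leq n\leq8$, the inclusion \eqref{image} shows that $\mathcal D^+_n(\Rat)$ has codimension at most $\dim P_{n-5}\leq2$ in $\mathcal K_n$. One pair of diffeomorphic rational fivefolds with different $\chi^1$ would settle all four dimensions, by taking products with projective spaces.
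\end{rem}

\section{Birational type and individual Chern numbers}

Theorem \ref{main} also tells us what is gained by knowing the function field of a variety in addition to its underlying manifold.

\begin{theo}
Let $n\geq9$ or $n\leq4$. A characteristic number of projective $n$-folds is determined by the birational class together with the oriented diffeomorphism type if and only if it is a combination of the Euler number, the Todd genus and the Pontryagin numbers.
\end{theo}

\begin{proof}
The Todd genus is a birational invariant, so these combinations have the stated property. The converse follows by restricting to rational varieties and applying Theorem \ref{main}.
\end{proof}

Finally, we consider the monomials $c_{i_1}\cdots c_{i_r}$.

\begin{theo}
The only monomials which are oriented diffeomorphism invariants of toric Fano $n$-folds are $c_n$, $c_1c_{n-1}$, and $c_2^2$ when $n=4$. For $n\geq9$, the only monomial which is an oriented diffeomorphism invariant of rational $n$-folds is $c_n$.
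\end{theo}

\begin{proof}
Schreieder--Tasin \cite{ST} show that the monomials in the first list are exactly those in the span of the $\chi^p$ and the Pontryagin numbers. So the first claim follows from Theorem \ref{fano}.

For the second claim it remains to exclude $c_1c_{n-1}$. The formula of Libgober--Wood \cite{LW2} reads
\[
\frac{d^2\chi_t}{dt^2}\Big|_{t=1}=\frac{n(3n-5)}{12}\,c_n+\frac16\,c_1c_{n-1}.
\]
The difference $\chi_t(X_1)-\chi_t(X_1')$ in Theorem \ref{examples} vanishes to order exactly two at $t=1$. Hence $X_1$ and $X_1'$ have different $c_1c_{n-1}$.
\end{proof}

\begin{rem}
For odd $n\geq9$ there are no Pontryagin numbers. So the invariants of rational $n$-folds under all diffeomorphisms are spanned by the Euler number and the Todd genus. For even $n\geq10$, Theorem \ref{fano}(2) and the proof of Theorem \ref{ratideal} show that such an invariant is a combination of these two numbers and the signature. We do not know whether two rational varieties of nonzero signature can be related by an orientation-reversing diffeomorphism.
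\end{rem}

\begin{thebibliography}{99}

\bibitem{B} V. V. Batyrev, \emph{On the classification of toric Fano 4-folds}, J. Math. Sci. \textbf{94} (1999).

\bibitem{BH} A. Borel and F. Hirzebruch, \emph{Characteristic classes and homogeneous spaces, II}, Amer. J. Math. \textbf{81} (1959).

\bibitem{HKM} A. Higashitani, K. Kurimoto and M. Masuda, \emph{Cohomological rigidity for toric Fano manifolds of small dimensions or large Picard numbers}, Osaka J. Math. \textbf{59} (2022).

\bibitem{H} F. Hirzebruch, \emph{Some problems on differentiable and complex manifolds}, Ann. of Math. \textbf{60} (1954).

\bibitem{J} P. E. Jupp, \emph{Classification of certain 6-manifolds}, Proc. Cambridge Philos. Soc. \textbf{73} (1973).

\bibitem{K} D. Kotschick, \emph{Topologically invariant Chern numbers of projective varieties}, Adv. Math. \textbf{229} (2012), arXiv:0903.1587.

\bibitem{KT} D. Kotschick and S. Terzi\'c, \emph{Chern numbers and the geometry of partial flag manifolds}, Comment. Math. Helv. \textbf{84} (2009).

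\bibitem{LW1} A. S. Libgober and J. W. Wood, \emph{Differentiable structures on complete intersections, I}, Topology \textbf{21} (1982).

\bibitem{LW2} A. S. Libgober and J. W. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990).

\bibitem{ST} S. Schreieder and L. Tasin, \emph{Algebraic structures with unbounded Chern numbers}, J. Topol. \textbf{9} (2016), arXiv:1505.03086.

\bibitem{S} R. E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

\bibitem{W} C. T. C. Wall, \emph{Classification problems in differential topology, V. On certain 6-manifolds}, Invent. Math. \textbf{1} (1966).

\bibitem{WYW} J. Wang, Z. Yu and Y. Wang, \emph{Examples of diffeomorphic complete intersections with different Hodge numbers}, 2020.

\end{thebibliography}

\end{document}
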